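# A short proof that pushforwards under the unitary Chevalley map are almost bounded

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aizenbud, Avni, Gourevitch, Kazhdan and Sayag showed that the Chevalley map of a unitary Lie algebra over a local field of odd characteristic sends smooth compactly supported measures to measures with density in $L^q$ for every finite $q$. We give a short, self-contained proof by estimating the Fourier transform of the pushforward. The ingredients are the bound for a quadratic Gauss integral and Euclidean division of polynomials. The proof works over every non-archimedean local field, including those of characteristic 2.

## 1. Introduction

### The theorem

Let $F$ be a non-archimedean local field. Let $E$ be a separable quadratic extension of $F$, or $F\times F$, with involution $a\mapsto\bar a$. A *Hermitian space* of rank $n$ is a free $E$-module $V$ of rank $n$ with a non-degenerate Hermitian form $B$, linear in the first variable.

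Write $H(V)$ for the $F$-vector space of self-adjoint operators on $V$, and $\mathcal P_n\cong F^n$ for the space of monic polynomials of degree $n$ over $F$. The characteristic polynomial $\chi_X(x)=\det(x-X)$ defines a map
$$\chi:H(V)\longrightarrow \mathcal P_n .$$

**Theorem.** *For every bounded, measurable, compactly supported function $\varphi$ on $H(V)$, the measure $\chi_*(\varphi\,dX)$ has a density that lies in $L^q(\mathcal P_n)$ for all $1\le q<\infty$.*

The map $\chi$ is the Chevalley map of the unitary Lie algebra $\mathfrak u=\{Y:Y^*=-Y\}$. Indeed, fix $\xi\in E^\times$ with $\bar\xi=-\xi$, taking $\xi=1$ in characteristic 2. Then $Y\mapsto Y/\xi$ is an $F$-linear isomorphism $\mathfrak u\to H(V)$. The coordinates of the Chevalley map are $c_i(Y)/\xi^i$, where $c_i(Y)$ is the coefficient of $x^{n-i}$ in $\chi_Y$ [1, §2.3]. These are the coefficients of $\chi_{Y/\xi}$. Thus the Theorem contains Theorem A of [1].

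### Previous work

In characteristic 0 the density is bounded, by Harish-Chandra's work on orbital integrals [6].

In positive characteristic, the case $E=F\times F$ is that of $\mathfrak{gl}_n$. Aizenbud, Gourevitch, Kazhdan and Sayag [3] proved it when $\operatorname{char}F>n/2$, or assuming resolution of singularities. With Avni they then proved it unconditionally [2], by explicitly resolving the hypersurface $\det(v,Av,\dots,A^{n-1}v)=0$.

The same five authors treated unitary Lie algebras in odd characteristic in [1]. To our knowledge, theirs is the only previous proof in that generality. It is an induction on the rank that alternates between two steps.

1. The theorem in rank $n-1$ implies that a function $\kappa$, built from volumes of maximal compact subgroups of tori, is locally $L^{1+\varepsilon}$. This step is quoted without proof in [1, §3] from a separate draft.
2. That integrability implies the theorem in rank $n$. This step uses torsors under centralizer tori, Gelfand–Leray forms and Kottwitz heights [1, §§4–6].

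### What is new

We keep the induction on the rank and the block expansion of the characteristic polynomial from [1, §6]. We replace both steps above by one estimate for the Fourier transform of the pushforward.

On the Fourier side, the last row and column of the matrix can be integrated out directly. The corner entry gives a linear condition. The other entries give a Gauss integral, which is bounded by the reciprocal of a resultant. What remains is an elementary integral over polynomials, independent of $E$ and $B$.

The proof therefore needs no tori, heights, differential forms or function $\kappa$, and it uses no result of [1], [2] or the drafts cited there. It also covers non-split unitary Lie algebras in characteristic 2, which [1] excludes.

Lemma 1 below is the classical Gauss sum argument. Lemma 2 is a basic fact about resultants, and we claim no novelty for it; see [4] for related work on random $p$-adic resultants. Reducing to negative moments of order $s<1$ of a polynomial is also the strategy of [2], with a different polynomial.

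### Conventions

Let $O$ be the ring of integers of $F$ and $\ell$ the size of its residue field. We use the normalized absolute value and the Haar measure with $\operatorname{vol}(O)=1$, and we put $|0|^{-s}=\infty$ for $s>0$. The norm $\|\cdot\|$ of a vector or polynomial is the largest absolute value of its coefficients. Fix an additive character $\psi$ of $F$ with conductor $O$, so that
$$\int_O\psi(\delta\tau)\,d\delta=1_O(\tau).$$

We use the Hausdorff–Young inequality [5, Ch. 4], applied to the inverse Fourier transform, in the following form.

> If $\nu$ is a finite measure on $F^n$ and $\hat\nu\in L^r$ for some $1<r\le2$, then $\nu$ has a density in $L^{r/(r-1)}$.

## 2. Three lemmas

### A Gauss integral

**Lemma 1.** *Let $W$ be a Hermitian space and $\Lambda\subset W$ an $O$-lattice. There is a constant $C$ such that, for all $T\in H(W)$,*
$$\Big|\int_\Lambda\psi\big(B(Tw,w)\big)\,dw\Big|\le C\min\big(1,|\det T|^{-1}\big).$$

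*Proof.* Call the integral $G$. Clearly $|G|\le\operatorname{vol}\Lambda$, so we may assume $\det T\neq0$. The $F$-bilinear form $\langle h,w\rangle=\operatorname{tr}_{E/F}B(h,w)$ is non-degenerate. Let $\Lambda^\vee$ be the lattice dual to $\Lambda$ under this form. Writing the two variables in $G\bar G$ as $w+h$ and $w$, we get
$$|G|^2=\int_\Lambda\psi\big(B(Th,h)\big)\int_\Lambda\psi\big(\langle Th,w\rangle\big)\,dw\,dh .$$
The inner integral vanishes unless $Th\in\Lambda^\vee$. As an $F$-linear map, $T$ has determinant $N_{E/F}(\det T)=(\det T)^2$. Hence
$$|G|^2\le\operatorname{vol}(\Lambda)\operatorname{vol}(T^{-1}\Lambda^\vee)=\operatorname{vol}(\Lambda)\operatorname{vol}(\Lambda^\vee)\,|\det T|^{-2}.\qquad\square$$

### Negative moments of the resultant

Let $S_j$ be the space of polynomials over $F$ of degree at most $j$. For $m\geq1$, let $\operatorname{Res}_m(f,g)$ be the Sylvester resultant on $S_m\times S_{m-1}$. We recall four standard properties.

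- **(R1)** It is homogeneous of degree $m-1$ in $f$ and of degree $m$ in $g$. Also $\operatorname{Res}_1(f,g)=g$.
- **(R2)** It is invariant under $SL_2(F)$, acting on $f$ and $g$ as binary forms of degrees $m$ and $m-1$.
- **(R3)** Let $m\ge2$ and $f=ug+h$, with $u\in S_1$ and $h\in S_{m-2}$. If $b$ is the coefficient of $x^{m-1}$ in $g$, then $\operatorname{Res}_m(f,g)=\pm b^2\operatorname{Res}_{m-1}(g,h)$. (Replace $f$ by $h$ using row operations, then expand along the first two columns.)
- **(R4)** For an $m\times m$ matrix $A$, we have $\operatorname{Res}_m(\chi_A,g)=\det g(A)$.

**Lemma 2.** *Let $0<s<1$ and let $Z\subset S_m$ be compact. There is a constant $C$ such that, for all $R>0$,*
$$\int_Z\int_{\|g\|\le R}|\operatorname{Res}_m(f,g)|^{-s}\,dg\,df\le C R^{m(1-s)} .$$

*Proof.* We use induction on $m$. We first show that $|\operatorname{Res}_m|^{-s}$ is integrable near every point $(f_0,g_0)$ with $g_0\ne0$. This is clear for $m=1$.

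Let $m\ge2$. Since $F$ is infinite, the binary form $g_0$ is non-zero at some point of $\mathbb P^1(F)$. By (R2) we may move this point to $\infty$. Then the coefficient $b$ in (R3) is non-zero near $g_0$, and Euclidean division $f=ug+h$ gives local coordinates $(u,g,h)$. For fixed $g$, the linear map $(u,h)\mapsto f$ has determinant $b^2$. By (R3),
$$|\operatorname{Res}_m(f,g)|^{-s}\,df\,dg=|b|^{2-2s}\,|\operatorname{Res}_{m-1}(g,h)|^{-s}\,du\,dg\,dh .$$
The right side is locally finite by the induction hypothesis.

It follows that the integral $I$ of $|\operatorname{Res}_m|^{-s}$ over the compact set $Z\times\{\|g\|=1\}$ is finite. The polynomial $g$ has $m$ coefficients, and $\operatorname{Res}_m$ is homogeneous of degree $m$ in them. So the integral over $Z\times\{\|g\|=\ell^j\}$ equals $\ell^{jm(1-s)}I$. Sum this geometric series over the integers $j$ with $\ell^j\le R$. $\square$

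Let $\mathcal P_m(O)$ be the set of monic polynomials of degree $m$ with coefficients in $O$. Take $Z=\{aP:a\in O^\times,\ P\in\mathcal P_m(O)\}$. On this set $df=da\,dP$ and $|\operatorname{Res}_m(aP,g)|=|\operatorname{Res}_m(P,g)|$. Lemma 2 therefore gives
$$\int_{\mathcal P_m(O)}\int_{\|g\|\le R}|\operatorname{Res}_m(P,g)|^{-s}\,dg\,dP\le C_sR^{m(1-s)} .\tag{1}$$

### A majorant for the Fourier transform

A vector $\lambda=(\lambda_0,\dots,\lambda_m)\in F^{m+1}$ defines a linear functional on $F[x]$, with $\lambda(x^i)=\lambda_i$ for $i\le m$ and $\lambda(x^i)=0$ for $i>m$.

For $P=x^m+a_1x^{m-1}+\dots+a_m\in\mathcal P_m(O)$, put $P_j=x^j+a_1x^{j-1}+\dots+a_j$. Then $P_0=1$, $P_m=P$, and
$$\frac{P(x)-P(y)}{x-y}=\sum_{j=0}^{m-1}P_j(x)\,y^{m-1-j}.\tag{2}$$
Define
$$g_{\lambda,P}(y)=\sum_{j=0}^{m-1}\lambda(P_j)\,y^{m-1-j}\in S_{m-1},$$
$$k(\lambda,P)=1_O\big(\lambda(P)\big)\,\min\big(1,|\operatorname{Res}_m(P,g_{\lambda,P})|^{-1}\big),\qquad \Phi(\lambda)=\int_{\mathcal P_m(O)}k(\lambda,P)\,dP .$$
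In §3, the two factors of $k$ will come from the corner entry and from the rest of the last column.

**Lemma 3.** *$\Phi\in L^r(F^{m+1})$ for every $r>1$.*

*Proof.* Clearly $0\le\Phi\le1$. We combine a pointwise bound with a bound on average.

*Pointwise bound.* Suppose $\|\lambda\|>1$. We have $\lambda(P)=\lambda_m+a_1\lambda_{m-1}+\dots+a_m\lambda_0$. If $|\lambda_i|=\|\lambda\|$ for some $i<m$, fix all coefficients of $P$ except $a_{m-i}$. The condition $\lambda(P)\in O$ then confines $a_{m-i}$ to a set of measure at most $\|\lambda\|^{-1}$. If there is no such $i$, then $|\lambda(P)|=|\lambda_m|>1$ and the condition never holds. In both cases
$$\Phi(\lambda)\le\|\lambda\|^{-1}.\tag{3}$$

*Bound on average.* Fix $P$. Each $P_j$ is monic of degree $j$ with coefficients in $O$. So the linear map $\lambda\mapsto(\lambda(P_0),\dots,\lambda(P_m))$ is unitriangular over $O$, and it preserves both norm and measure. Its coordinates are the coefficients of $g=g_{\lambda,P}$, followed by $\tau=\lambda(P)$.

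For $0<s<1$ we have $k\le1_O(\tau)\,|\operatorname{Res}_m(P,g)|^{-s}$. Change variables from $\lambda$ to $(g,\tau)$, integrate out $\tau$, and apply (1). This gives
$$\int_{\|\lambda\|\le R}\Phi(\lambda)\,d\lambda\le C_sR^{m(1-s)}.\tag{4}$$

By (3) and (4), for $R=\ell,\ell^2,\dots$ we have
$$\int_{\|\lambda\|=R}\Phi(\lambda)^r\,d\lambda\le C_sR^{-(r-1)+m(1-s)} .$$
Choose $s$ so close to 1 that the exponent is negative, and sum over $R$. $\square$

## 3. Proof of the Theorem

We use induction on $n$. For $n=1$ we have $H(V)=F$ and $\chi_X=x-X$, so the claim is clear. Let $n=m+1\ge2$.

**Step 1: block form.** There is a vector $v$ with $B(v,v)\neq0$, since otherwise polarization would give $\operatorname{tr}_{E/F}B=0$. Multiplying $B$ by an element of $F^\times$ does not change $H(V)$, so we may assume $B(v,v)=1$. Then $W=v^\perp$ is a Hermitian space of rank $m$. We identify $H(V)$ with $H(W)\times W\times F$ by writing
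$$X=\begin{pmatrix}A&w\\ B(\cdot,w)&\delta\end{pmatrix}.$$

Choose a compact open neighbourhood $K$ of $0$ in $H(W)$ with $\chi(K)\subset\mathcal P_m(O)$, and a lattice $\Lambda\subset W$. Put
$$\Omega=K\times\Lambda\times O,\qquad\nu=\chi_*(1_\Omega\,dX).$$
It suffices to prove the claim for $\nu$. Indeed, $|\varphi|$ is bounded by a multiple of $1_{a\Omega}$ for some $a\in F^\times$. Replacing $X$ by $aX$ changes the coefficients of $\chi_X$ by an invertible diagonal linear map.

Let $A\in K$ and $P=\chi_A$. By (2) and the Cayley–Hamilton theorem, $\operatorname{adj}(x-A)=\sum_{j<m}P_j(x)A^{m-1-j}$. Expanding $\det(x-X)$ along the last row and column gives
$$\chi_X(x)=(x-\delta)P(x)-\sum_{j=0}^{m-1}P_j(x)\,B(A^{m-1-j}w,w).$$
Applying $\lambda\in F^{m+1}$, we obtain
$$\lambda(\chi_X)=\lambda(xP)-\delta\,\lambda(P)-B\big(g_{\lambda,P}(A)w,w\big).\tag{5}$$

**Step 2: integrating out the last column.** The Fourier transform of $\nu$ is
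$$\hat\nu(\lambda)=\int_K\int_\Lambda\int_O\psi\big(\lambda(\chi_X)\big)\,d\delta\,dw\,dA .$$
Substitute (5). The first term contributes a factor of modulus 1 that does not depend on $\delta$ or $w$. The integral over $\delta$ equals $1_O(\lambda(P))$. The integral over $w$ is the Gauss integral of Lemma 1 for the self-adjoint operator $T=-g_{\lambda,P}(A)$. By (R4), $|\det T|=|\operatorname{Res}_m(P,g_{\lambda,P})|$. Hence
$$|\hat\nu(\lambda)|\le C\int_Kk(\lambda,\chi_A)\,dA .\tag{6}$$

**Step 3: the induction hypothesis.** The integrand in (6) depends on $A$ only through $\chi_A$. By induction, $\chi_*(1_K\,dA)=\rho(P)\,dP$, where $\rho$ is supported in $\mathcal P_m(O)$ and lies in $L^q$ for all $1\le q<\infty$. Let $0<\theta<1$. Since $0\le k\le1$, we have $k^{1/\theta}\le k$. Hölder's inequality then gives
$$|\hat\nu(\lambda)|\le C\int_{\mathcal P_m(O)}k(\lambda,P)\,\rho(P)\,dP\le C\,\|\rho\|_{L^{1/(1-\theta)}}\,\Phi(\lambda)^\theta .$$

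Given $1<r\le2$, choose $\theta<1$ with $r\theta>1$. By Lemma 3, $\hat\nu\in L^r$. By Hausdorff–Young, $\nu$ has a density in $L^{r/(r-1)}$. This covers every $q\in[2,\infty)$. The range $1\le q<2$ follows because $\nu$ has compact support. $\blacksquare$

## 4. The unitary group

For completeness we deduce the group version, Theorem B of [1]. This is the Cayley transform argument of [1, §7], with the transform chosen to work in characteristic 2 as well.

Let $U$ be the unitary group of $V$. Its Chevalley map $u\mapsto\chi_u$ takes values in the $F$-analytic manifold
$$\mathcal C=\{Q\in E[y]\text{ monic of degree }n:\ Q(0)\in E^\times,\ y^nQ(1/y)=Q(0)\bar Q(y)\}.$$
Here the bar acts on coefficients.

**Corollary.** *For $\varphi\in C_c^\infty(U)$, the measure $\chi_*(\varphi\,du)$ has a density in $L^q$ for all $1\le q<\infty$, with respect to any smooth nowhere vanishing measure on $\mathcal C$.*

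*Proof.* Fix $\zeta\in E$ with $\zeta-\bar\zeta\in E^\times$. There are infinitely many $z\in E$ with $z\bar z=1$. For a given $u$, all but finitely many of them satisfy $\chi_u(z)\in E^\times$. So the open sets $U_z=\{u:\chi_u(z)\in E^\times\}$ cover $U$. By a partition of unity we may assume that $\varphi$ is supported in one $U_z$.

Consider the mutually inverse Möbius transformations
$$\gamma(y)=\frac{\bar\zeta y-z\zeta}{y-z},\qquad\gamma^{-1}(x)=z\,\frac{x-\zeta}{x-\bar\zeta}.$$
We have $\bar\gamma(1/y)=\gamma(y)$. Hence $u\mapsto\gamma(u)$ is an analytic isomorphism from $U_z$ onto $\{X\in H(V):\chi_X(\bar\zeta)\in E^\times\}$. By the same identity,
$$J(P)(y)=\frac{(y-z)^nP(\gamma(y))}{P(\bar\zeta)}$$
defines an analytic isomorphism from $\{P\in\mathcal P_n:P(\bar\zeta)\in E^\times\}$ onto $\{Q\in\mathcal C:Q(z)\in E^\times\}$. Its inverse is $Q\mapsto(x-\bar\zeta)^nQ(\gamma^{-1}(x))/Q(z)$.

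For $X=\gamma(u)$ we have $y-u=(y-z)(\gamma(y)-X)(\bar\zeta-X)^{-1}$. Taking determinants gives $\chi_u=J(\chi_X)$. On compact sets, the Jacobians of $\gamma$ and $J$ are bounded above and away from zero in absolute value. The claim therefore follows from the Theorem applied to $\gamma_*(\varphi\,du)$. $\square$
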